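# Recovery of Block-Sparse Signals from Block-Coherence: A Short Proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Eldar, Kuppinger, and Bölcskei showed that small block-coherence and sub-coherence imply an exact recovery condition. Under this condition, block orthogonal matching pursuit and mixed $\ell_2/\ell_1$-optimization both recover a block $k$-sparse signal. We give a short, self-contained proof of both implications, with the same constants. We project each dictionary block outside the support onto the span of the blocks inside it. A single estimate shows that every matrix coefficient of this projection has spectral norm less than $1/k$, and each recovery guarantee then follows from the triangle inequality. The same estimate gives the convergence rate of block matching pursuit.

## I. Introduction

A linear system $\mathbf y=\mathbf D\mathbf x$ with fewer equations than unknowns can still determine $\mathbf x$ when $\mathbf x$ is sparse. If the columns of $\mathbf D$ are weakly correlated, basis pursuit and orthogonal matching pursuit (OMP) both find $\mathbf x$ [2], [3]. Tropp's analysis [3] has two stages: an exact recovery condition on the support guarantees that both methods succeed, and small coherence guarantees this condition.

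Eldar, Kuppinger, and Bölcskei [1] established both stages for signals whose nonzero entries fill a few prescribed blocks. Their main result, [1, Theorems 2 and 3], concerns block OMP (BOMP) and a mixed $\ell_2/\ell_1$-program (L-OPT). Its proof rests on four lemmas: bounds on induced mixed norms, submultiplicativity of a block matrix norm, a criterion for strict inequality, and a Neumann expansion.

Later work reaches coherence thresholds for one method at a time. Ben-Haim and Eldar [4] treat BOMP by extending the direct comparison of correlations in [5]. Boufounos, Kutyniok, and Rauhut [6] treat $\ell_2/\ell_1$-optimization for fusion frames through a null space property, and further conditions for convex recovery appear in [7], [8]. The direct and null space arguments are the simplest routes to such thresholds that we know. They require separate coherence estimates, however, and they bypass the exact recovery condition, so they prove neither of the two theorems of [1].

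Here we prove both theorems using one coherence estimate. The estimate is classical: it is the largest-coefficient argument of [4], [5], and a form of Varah's bound for diagonally dominant matrices [9]. The simplification comes from applying it, with matrix coefficients, to the projection of a *dictionary block* rather than to a residual. This bounds each term in the exact recovery condition separately, so the inverse Gram matrix never has to be expanded. Our steps from that condition to recovery are blockwise forms of arguments in [1], [3], and [10, Ch. 5]. No result from these references is assumed.

Section II gives the definitions, and Section III states the algorithms and theorems. Section IV contains all the proofs. Section V compares them with earlier ones, and Section VI concludes.

We write $\mathbf A^H$, $\mathbf A^\dagger$, $\mathcal R(\mathbf A)$, and $\rho(\mathbf A)$ for the conjugate transpose, pseudo-inverse, range, and spectral norm of $\mathbf A$. For a column vector, $\rho$ is the Euclidean norm $\|\cdot\|_2$. Recall that $\mathbf A\mathbf A^\dagger$ is the orthogonal projector onto $\mathcal R(\mathbf A)$, and that $\mathbf A^\dagger\mathbf A=\mathbf I$ when $\mathbf A$ has full column rank.

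## II. Block-Sparse Signals and Coherence

### A. Block-sparsity

Let $\mathbf D=[\mathbf D[1]\ \cdots\ \mathbf D[M]]$ be a complex matrix with unit-norm columns, divided into $M\ge2$ blocks of size $L\times d$. Divide $\mathbf x\in\mathbb C^{Md}$ correspondingly into blocks $\mathbf x[i]\in\mathbb C^d$. The *support* of $\mathbf x$ is the set of indices $i$ with $\mathbf x[i]\ne\mathbf 0$. We call $\mathbf x$ *block $k$-sparse* if its support has at most $k$ elements.

### B. Block-coherence

Following [1], the *block-coherence* of $\mathbf D$ is

$$
\mu_B=\frac1d\max_{i\ne j}\rho(\mathbf D^H[i]\mathbf D[j]).
$$

The *sub-coherence* $\nu$ is the largest modulus of an inner product between two distinct columns of the same block, with $\nu=0$ if $d=1$. For a fixed $k\ge1$, we abbreviate

$$
\gamma=1-(d-1)\nu-(k-1)d\mu_B. \tag{1}
$$

## III. Recovery Algorithms and Guarantees

### A. L-OPT, block OMP, and block MP

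L-OPT [11] is the program

$$
\min_{\mathbf x}\ \sum_{i=1}^M\|\mathbf x[i]\|_2
\quad\text{subject to}\quad \mathbf D\mathbf x=\mathbf y. \tag{2}
$$

The two greedy algorithms of [1] start from the residual $\mathbf r_0=\mathbf y$ and stop if the residual vanishes. At step $\ell$, both select an index

$$
i_\ell\in\operatorname*{arg\,max}_i\ \|\mathbf D^H[i]\mathbf r_{\ell-1}\|_2, \tag{3}
$$

with ties broken arbitrarily. BOMP then fits $\mathbf y$ by least squares, using all blocks selected so far, and takes $\mathbf r_\ell$ to be the error of this fit. Block matching pursuit (BMP) applies when each block has orthonormal columns, and sets

$$
\mathbf r_\ell=\mathbf r_{\ell-1}-\mathbf D[i_\ell]\mathbf D^H[i_\ell]\mathbf r_{\ell-1}. \tag{4}
$$

### B. Recovery conditions

Let $\mathbf y=\mathbf D\mathbf x_0$, where $\mathbf x_0$ is block $k$-sparse with support $S$. We exclude the trivial case $\mathbf x_0=\mathbf 0$. Let $\mathbf D_0$ consist of the blocks indexed by $S$, and $\overline{\mathbf D}_0$ of the others.

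For $j\notin S$, denote the $d\times d$ blocks of $\mathbf D_0^\dagger\mathbf D[j]$ by $\mathbf B[i,j]$, $i\in S$, and set

$$
\theta=\max_{j\notin S}\sum_{i\in S}\rho(\mathbf B[i,j]), \tag{5}
$$

with $\theta=0$ if there is no such $j$. This is the quantity $\rho_c(\mathbf D_0^\dagger\overline{\mathbf D}_0)$ of [1], and the exact recovery condition is $\theta<1$.

**Theorem 1** ([1, Theorem 2]). *Suppose that $\mathbf D_0$ has full column rank and $\theta<1$. Then BOMP selects a new index in $S$ at every step and returns $\mathbf x_0$ after at most $k$ steps. Moreover, $\mathbf x_0$ is the unique solution of L-OPT.*

The rank hypothesis follows from the standing assumption of [1] that the null space of $\mathbf D$ contains no nonzero block $2k$-sparse vector. We do not need that stronger assumption. In the next theorem, full rank is part of the conclusion.

**Theorem 2** (cf. [1, Theorem 3]). *Suppose that*

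$$
kd\mu_B<\gamma. \tag{6}
$$

*Then $\mathbf D_0$ has full column rank, and*

$$
\rho(\mathbf B[i,j])\le\frac{d\mu_B}{\gamma}<\frac1k
\qquad\text{for all } i\in S,\ j\notin S. \tag{7}
$$

*In particular, $\theta<1$.*

For $\mu_B>0$, substituting (1) into (6) gives exactly the threshold of [1]:

$$
kd<\frac12\left(\mu_B^{-1}+d-(d-1)\frac{\nu}{\mu_B}\right).
$$

Since (6) does not involve $S$, it guarantees that both methods recover every block $k$-sparse vector. Our argument also yields the companion result on BMP.

**Theorem 3** ([1, Theorem 4]). *Suppose that every block has orthonormal columns, so that $\gamma=1-(k-1)d\mu_B$, and that (6) holds. Then BMP selects only indices in $S$, and*

$$
\|\mathbf r_\ell\|_2^2\le(1-\gamma/k)^\ell\,\|\mathbf y\|_2^2.
$$

## IV. Proofs of Theorems 1, 2, and 3

Let $\mathbf P=\mathbf D_0\mathbf D_0^\dagger$ be the orthogonal projector onto $\mathcal R(\mathbf D_0)$. By the definition of $\mathbf B[i,j]$,

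$$
\mathbf P\mathbf D[j]=\sum_{i\in S}\mathbf D[i]\mathbf B[i,j],
\qquad j\notin S. \tag{8}
$$

For a vector or matrix $\mathbf V$ with $L$ rows, put

$$
g(\mathbf V)=\max_{i\in S}\rho(\mathbf D^H[i]\mathbf V).
$$

**Lemma 1.** *If $\mathbf V=\sum_{i\in S}\mathbf D[i]\mathbf C[i]$, where the $\mathbf C[i]$ are $d\times m$ matrices, then*

$$
\gamma\max_{i\in S}\rho(\mathbf C[i])\le g(\mathbf V).
$$

*Proof.* Choose $i\in S$ for which $c=\rho(\mathbf C[i])$ is largest. The Hermitian matrix $\mathbf E=\mathbf D^H[i]\mathbf D[i]-\mathbf I$ has zero diagonal and entries of modulus at most $\nu$. Reading an eigenvalue equation $\mathbf E\mathbf u=\lambda\mathbf u$ at an entry of $\mathbf u$ of largest modulus gives $|\lambda|\le(d-1)\nu$. Hence $\rho(\mathbf E)\le(d-1)\nu$. Now take norms in

$$
\mathbf C[i]=\mathbf D^H[i]\mathbf V-\mathbf E\mathbf C[i]
-\sum_{n\in S\setminus\{i\}}\mathbf D^H[i]\mathbf D[n]\mathbf C[n].
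$$

This gives $c\le g(\mathbf V)+(d-1)\nu c+(k-1)d\mu_Bc$, which is the claim. ∎

### A. Proof of Theorem 1 for BOMP

Let $\mathbf r\in\mathcal R(\mathbf D_0)$ be nonzero. Then $\mathbf P\mathbf r=\mathbf r$, and $g(\mathbf r)>0$ because $\mathbf r$ is not orthogonal to $\mathcal R(\mathbf D_0)$. For $j\notin S$, (8) gives

$$
\|\mathbf D^H[j]\mathbf r\|_2
=\Big\|\sum_{i\in S}(\mathbf B[i,j])^H\mathbf D^H[i]\mathbf r\Big\|_2
\le\theta\,g(\mathbf r)<g(\mathbf r). \tag{9}
$$

Thus rule (3), applied to $\mathbf r$, selects a block that is indexed by $S$ and is not orthogonal to $\mathbf r$.

If all indices selected so far lie in $S$, the BOMP residual lies in $\mathcal R(\mathbf D_0)$ and is orthogonal to the selected blocks. Unless the residual is zero, the next index is therefore a new element of $S$. By induction, the residual vanishes within $|S|\le k$ steps. BOMP has then expressed $\mathbf y$ in the columns of $\mathbf D_0$. These are linearly independent, so its output is $\mathbf x_0$. ∎

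### B. Proof of Theorem 1 for L-OPT

Let $\mathbf x$ be any vector with $\mathbf D\mathbf x=\mathbf D\mathbf x_0$. Multiplying by $\mathbf D_0^\dagger$ gives

$$
\mathbf x_0[i]=\mathbf x[i]+\sum_{j\notin S}\mathbf B[i,j]\mathbf x[j],
\qquad i\in S.
$$

If $\mathbf x[j]=\mathbf 0$ for all $j\notin S$, this says that $\mathbf x=\mathbf x_0$. Otherwise, taking norms and summing over $i\in S$ yields

$$
\sum_{i\in S}\|\mathbf x_0[i]\|_2
\le\sum_{i\in S}\|\mathbf x[i]\|_2+\theta\sum_{j\notin S}\|\mathbf x[j]\|_2
<\sum_{i=1}^M\|\mathbf x[i]\|_2. \tag{10}
$$

Hence $\mathbf x_0$ is the unique minimizer in (2). ∎

### C. Proof of Theorem 2

By (6), $\gamma>0$, so Lemma 1 with $\mathbf V=\mathbf 0$ shows that $\mathbf D_0$ has full column rank. Fix $j\notin S$. Since $\mathbf D^H[i]\mathbf P=\mathbf D^H[i]$ for $i\in S$, Lemma 1 applied to (8) gives

$$
\gamma\max_{i\in S}\rho(\mathbf B[i,j])
\le g(\mathbf P\mathbf D[j])=g(\mathbf D[j])\le d\mu_B. \tag{11}
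$$

Together with (6), this proves (7). Each sum in (5) has at most $k$ terms, so $\theta<1$. ∎

### D. Proof of Theorem 3

Theorem 2 gives $\theta<1$. By (9), (4), and induction, every selected index lies in $S$ and every residual lies in $\mathcal R(\mathbf D_0)$. Write $\mathbf r=\mathbf r_{\ell-1}=\sum_{i\in S}\mathbf D[i]\mathbf c[i]$. The Cauchy–Schwarz inequality and Lemma 1 give

$$
\|\mathbf r\|_2^2=\sum_{i\in S}\mathbf c^H[i]\mathbf D^H[i]\mathbf r
\le k\,g(\mathbf r)\max_{i\in S}\|\mathbf c[i]\|_2
\le\frac k\gamma\,g(\mathbf r)^2. \tag{12}
$$

The update (4) subtracts from $\mathbf r$ its orthogonal projection onto $\mathcal R(\mathbf D[i_\ell])$, which has norm $g(\mathbf r)$. Therefore

$$
\|\mathbf r_\ell\|_2^2=\|\mathbf r\|_2^2-g(\mathbf r)^2
\le(1-\gamma/k)\|\mathbf r_{\ell-1}\|_2^2,
$$

and iterating proves the theorem. ∎

## V. Discussion

The table shows what replaces each auxiliary step of [1].

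| Step | Tools in [1] | Here |
|---|---|---|
| BOMP selects correctly | Bounds on induced mixed norms (Lemma 1, Appendix A) | Inequality (9) |
| L-OPT succeeds | A strictness criterion (Lemma 3, Appendix C) and cases on equality of block norms | Inequality (10) |
| Coherence implies $\theta<1$ | Norm properties of $\rho_c$ (Lemma 2, Appendix B), a bound on the Gram matrix, and a Neumann series (Lemma 4) | Our Lemma 1, applied in (11) |
| BMP converges | An energy bound (Lemma 5) and a separate estimate of the Gram quadratic form | The same lemma, applied in (12) |

The third row is the main change of method. The first two write known arguments out blockwise, which makes their supporting lemmas unnecessary. In the last row, the first inequality of (12) is the energy argument that [1] adapts from [12], [13]. Note also that (10) covers every feasible vector, whereas the L-OPT proof in the arXiv version of [1] is written for block $k$-sparse competitors.

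Combining the approaches of [4] and [6] would require two coherence estimates, one for residuals and one for null vectors. Lemma 1 takes the place of the first, and the second is not needed. We thus obtain the full theorems with one estimate fewer than that route needs for their corollary.

One might instead try to deduce $\theta<1$ from a direct analysis of BOMP. This works for $d=1$: when $\mathbf D_0$ has full rank, strictly correct selection for every nonzero $\mathbf r\in\mathcal R(\mathbf D_0)$ is equivalent to $\theta<1$ [10, Ch. 3]. For blocks the equivalence fails. Let $\mathbf e_1,\dots,\mathbf e_6$ be the standard basis of $\mathbb C^6$, let $S=\{1,2\}$, and take

$$
\mathbf D[1]=[\mathbf e_1\ \ \mathbf e_2],\qquad
\mathbf D[2]=[\mathbf e_3\ \ \mathbf e_4],\qquad
\mathbf D[3]=\tfrac15[\,3\mathbf e_1+4\mathbf e_5\ \ \ 3\mathbf e_3+4\mathbf e_6\,].
$$

Every nonzero $\mathbf r\in\mathcal R(\mathbf D_0)$ satisfies

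$$
\|\mathbf D^H[3]\mathbf r\|_2=\tfrac35\sqrt{|r_1|^2+|r_3|^2}
\le\tfrac{3\sqrt2}{5}\,g(\mathbf r)<g(\mathbf r),
$$

yet $\theta=\frac35+\frac35>1$. The reason is that $\mathbf B[1,3]$ and $\mathbf B[2,3]$ attain their norms on different vectors. Our proof avoids this obstacle because (11) bounds each block before the sum is formed.

## VI. Conclusion

Under the threshold of Eldar, Kuppinger, and Bölcskei, each block outside the support projects to a combination of at most $k$ support blocks, with every coefficient of norm less than $1/k$. Their exact recovery condition follows by adding these norms, and their guarantees for BOMP and L-OPT follow by the triangle inequality. The estimate that bounds the coefficients also gives the required linear independence and the convergence rate of BMP.
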